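\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\O{{\cal O}}
\def\R{{\cal R}}
\def\W{{\cal W}}
\def\F{{\cal F}}
\def\GL{{\rm GL}}
\def\dist{{\rm dist}}

\begin{document}
\sloppy

\title{On the radius of local constancy of crystalline and trianguline representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract } Berger proved that the reduction of a two-dimensional crystalline representation of ${\rm Gal}(\bar\Q_p/\Q_p)$ is locally constant in the weight, but his proof gives no radius. For odd $p$ we obtain a radius whose exponent is linear in the slope and which is uniform in the weight away from finitely many explicit points. The result holds modulo any power of $p$, in every dimension, and also for trianguline representations. The main step bounds the distance between a triangulation of a $(\varphi,\Gamma)$-module and its \'etale lattice.

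\vspace{0.8cm}

\centerline{\bf \large Introduction}

\medskip

{\bf (0.1) } Let $p$ be an odd prime and $v$ the valuation on $\bar\Q_p$ with $v(p)=1$. For $k\ge2$ and $v(a)>0$ let $V_{k,a}$ be the crystalline representation of $G_{\Q_p}={\rm Gal}(\bar\Q_p/\Q_p)$ whose dual has Hodge--Tate weights $0,k-1$ and Frobenius polynomial $Y^2-aY+p^{k-1}$ (the cyclotomic character has weight $-1$). Suppose that $a\ne0$ and that $k$ is large compared with the slope $v(a)$. Berger showed that there is an integer $m(k,a)$ such that the semisimplified reductions $\bar V_{k',a}$ and $\bar V_{k,a}$ agree whenever $k'\ge k$ and $k'\equiv k$ modulo $(p-1)p^{m(k,a)-1}$ (cf. [Be 3], Theorem B). Torti extended this to congruences modulo prime powers and asked for an explicit radius (cf. [To], section 5). Bhattacharya bounded $m(k,a)$ for certain small weights, and she suggested that generically it should be bounded uniformly in $k$ (cf. [Bh]). Ganguli and Kumar treated weights up to $(p-1)^2+3$ and slopes below $p-1$, under further constraints (cf. [G-K]). In higher dimension, Chenevier's trianguline families yield congruences between crystalline representations of different weights, again without a radius (cf. [Ch]).

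\medskip

{\bf (0.2) } We give a radius for all slopes and in every dimension $d\ge2$. Let $E/\Q_p$ be a finite extension with ring of integers $\O$, and let $\R$ be the Robba ring over $E$. An $E$-representation $V$ of $G_{\Q_p}$ is trianguline with parameter $\delta=(\delta_1,\ldots,\delta_d)$ if its $(\varphi,\Gamma)$-module over $\R$ has an increasing filtration whose $i$-th graded piece is the rank one module $\R(\delta_i)$ attached to the character $\delta_i:\Q_p^\times\to E^\times$. We call a character {\it moderate} if it sends $1+p$ into $1+p\O$. If all $\delta_i$ are moderate, then $\delta_i(g)=g^{-\kappa_i}$ on $1+p\Z_p$ with $\kappa_i\in\O$. For $I\subseteq\{1,\ldots,d\}$ with $i$ elements we put $w_I=\sum_{b\in I}\kappa_b-\sum_{b\le i}\kappa_b$, and we let $\W$ be the set of all $w_I$ with $I\ne\{1,\ldots,\#I\}$. We define
$$
h=\max_i\,|v(\delta_1(p)\cdots\delta_i(p))|,\qquad
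\ell=\max\{v(w-j):\ w\in\W,\ j\in\Z,\ |j|\le 2h+1\}.
$$
A lattice will always mean a $G_{\Q_p}$-stable $\O$-lattice. We prove the following (cf. (6.1)).

\medskip

{\bf Theorem. }{\it There is a constant $C$, depending only on $p$ and $d$, with the following property. Let $T$ be a lattice in a trianguline representation with moderate parameter $\delta$ and $\ell<\infty$. Let $r\ge1$ and $N$ be integers with
$$
N\ge r+C(1+h+\ell),
$$
and let $\delta'_1,\ldots,\delta_d'$ be continuous characters such that each $\delta'_i/\delta_i$ takes values in $1+p^N\O$. Then there is a lattice $T'$ in a trianguline representation with parameter $\delta'$ such that $T'/p^rT'\cong T/p^rT$.}

\medskip

For a crystalline representation, $h$ is the largest vertical distance between the Newton and the Hodge polygon.

\medskip

{\bf Corollary 1. }{\it Let $T$ be a lattice in a crystalline representation with Hodge--Tate weights $k_1<\cdots<k_d$ and Frobenius eigenvalues $\phi_1,\ldots,\phi_d\in E$, ordered by increasing valuation. Put $h=\max_i\sum_{b\le i}(v(\phi_b)-k_b)$ and assume that $k_{i+1}-k_i>2h+1$ for all $i$. Define $\ell$ using $\kappa_i=k_i$, so that $\ell\le\log_p(2d(k_d-k_1))$, and let $N\ge r+C(1+h+\ell)$. Let $u_i\in1+p^N\O$, and let $k_i'$ be integers with
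$$
k'_i\equiv k_i\pmod{(p-1)p^{N-1}},\qquad k'_{i+1}-k'_i>2h+1.
$$
Then $T$ is congruent modulo $p^r$ to a lattice in a crystalline representation with weights $k'_i$ and Frobenius eigenvalues $u_ip^{k_i'-k_i}\phi_i$.}

\medskip

{\bf Corollary 2. }{\it Let $0<h=v(a)<\infty$, $k>2h+2$ and $\ell=\max_{|j|\le2h+1}v(k-1-j)$. Let $N\ge r+C(1+h+\ell)$ and let $k'\ge k$ satisfy $k'\equiv k$ modulo $(p-1)p^{N-1}$.

1.) If $k\ge2h+1+N$, then every lattice in $V_{k,a}$ is congruent modulo $p^r$ to a lattice in $V_{k',a}$.

2.) If $k$ satisfies Berger's condition $k>3h+e(k)+1$, where $e(k)=\sum_{n\ge1}\lfloor (k-1)/(p^{n-1}(p-1))\rfloor$, then $\bar V_{k',a}\cong\bar V_{k,a}$.}

\medskip

Thus $m(k,a)=O(1+v(a)+\log k)$, with a constant depending only on $p$. Moreover, for every integer $\lambda\ge0$ we have $m(k,a)=O(1+v(a)+\lambda)$ for all $k$ in this range outside at most $4v(a)+3$ classes modulo $p^{\lambda+1}$. This gives the radius asked for in [To] and the generic uniformity suggested in [Bh].

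\medskip

{\bf (0.3) } As in [Co], [Be 3] and [Ch], we deform a triangular $(\varphi,\Gamma)$-module and then show that the deformation is still \'etale. The size of the permitted deformation depends on the matrix which relates a triangular basis to an \'etale basis. This matrix is only defined on annuli close to the boundary of the unit disc, and how close depends on $T$. We therefore need estimates which are independent of the annulus. We use a sequence of annuli with rings of functions $A_1,A_2,\ldots$, each the preimage under $\varphi$ of the preceding one, and we call the matrices of $\varphi$ and of a generator of $\Gamma$ on the $m$-th annulus a pair of level $m$ (cf. (1.4)). Below, $c$ depends only on $p$ and $d$.

\medskip

{\bf Proposition A } (cf. (3.5)). {\it For large $n$, the \'etale pair of level $n+1$ attached to $T$ is equivalent to the pull-back of a triangular pair of level $1$, by a matrix $U$ with $|U|,|U^{-1}|\le p^{c(1+h+\ell)}$.}

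\medskip

{\bf Proposition B } (cf. (4.2)). {\it This triangular pair can be given the parameter $\delta'$ by changing its entries by at most $p^{-N+c(1+h+\ell)}$.}

\medskip

Proposition A is the new ingredient. We first descend the \'etale norm to level $1$, by combining the method of Tate and Sen (cf. [Ta], [S], [C-C]) with orthogonalization along the triangulation. We then use the connection to bound a splitting of each step of the triangulation. Proposition B rests on a quantitative form of the known vanishing of $H^2$ of generic rank one modules (cf. [Co], [L]). The return to Galois representations in section 5 adapts the approximation argument of Kedlaya and Liu (cf. [K-L]).

\medskip

{\bf (0.4) } The constant $C$ is effective, but we have not computed it, and we do not improve the numerical bounds of [Bh] and [G-K] in the cases treated there. The term $\ell$ cannot be omitted (cf. (6.4)). We do not claim that the linear dependence on $h$ is optimal. For $d\ge3$ the Hodge filtration of the new representation in Corollary 1 is produced by the construction and is not prescribed.

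\section{Functions on annuli}

{\bf (1.1) Notations. }

\begin{itemize}

\item $\Gamma=\Z_p^\times$, $\gamma$ is a fixed topological generator of $\Gamma$, and $\gamma_1=\gamma^{p-1}$.

\item For $f=\sum a_iX^i$ with $a_i\in E$ and $\sigma\ge0$ we put $|f|_\sigma=\sup_i p^{-v(a_i)-i\sigma}$. The norm of a vector or matrix is the largest norm of an entry. Its logarithm is a convex function of $\sigma$.

\item For an interval $I\subset(0,\infty)$, $A(I)$ is the ring of Laurent series converging for $v(X)\in I$. Thus $\R=\bigcup_\sigma A((0,\sigma])$. The subring of series with coefficients in $\O$ is $\O^\dagger$.

\item $\varphi(X)=(1+X)^p-1$ and $g(X)=(1+X)^g-1$ for $g\in\Gamma$. We put $t=\log(1+X)$ and $\nabla=t(1+X)\,d/dX$.

\item $\rho_m=\frac23p^{-m}$ for $m\ge0$; note that $\frac1{p-1}<\rho_0<1$. We put $B_m=A([\rho_m,\rho_m])$, and $H_m\supset B_m$ is the completion of $E(X)$ for $|\ |_{\rho_m}$. For $m\ge1$ we put $A_m=A([\rho_m,\rho_{m-1}])$, with the norm $\max(|\ |_{\rho_m},|\ |_{\rho_{m-1}})$. On each of these rings we write $|\ |$ for its norm.

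\item The letter $c$ denotes positive constants depending only on $p$ and $d$, not always the same. We put $L=1+h+\ell$, and $x\ll y$ means $x\le p^{cL}y$.

\end{itemize}

{\bf (1.2) Components. } For $\sigma\le1$ we have $|\varphi(X)-X^p|_{\sigma/p}<|X^p|_{\sigma/p}$, hence $|\varphi(f)|_{\sigma/p}=|f|_\sigma$. For a closed interval $I\subset(0,1]$ the elements $X^u$, $0\le u<p^n$, form a basis of $A(p^{-n}I)$ over $\varphi^n(A(I))$, which is orthogonal for each norm $|\ |_{\sigma/p^n}$, $\sigma\in I$. Their norms lie between $p^{-1}$ and $1$. Hence every $f\in A(p^{-n}I)$ can be written uniquely as
$$
f=\sum_{0\le u<p^n}(1+X)^u\varphi^n(f_u),\qquad
p^{-1}\max_u|f_u|_\sigma\le|f|_{\sigma/p^n}\le\max_u|f_u|_\sigma.\leqno(1)
$$
The same holds for $H_{j+n}$ over $\varphi^n(H_j)$. We call the $f_u$ the components of $f$. The $u$-th summand depends only on $u$ modulo $p^n$, and $\Gamma$ permutes the summands isometrically.

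For $g\in1+p\Z_p$ we have $|g(X)-X|_\sigma\le|\varphi(X)|_\sigma$. Therefore, for $j=0,1$, the operator $g-1$ on $H_j$ has norm at most $\theta_j$, where
$$
\theta_0=p^{-1},\qquad\theta_1=p^{\rho_1-\rho_0},\qquad p^{-1}\le\theta_j<|X|_{\rho_j}.\leqno(2)
$$
We also note that $|t|_{\rho_0}=p^{-\rho_0}$, that $|t|_{\sigma/p}=p|t|_\sigma$ for $\sigma\le1$, and that $t$ has no zero of valuation $\rho_m$. Moreover $A_1/tA_1=E\otimes\Q_p(\zeta_p)$.

\bigskip

{\bf (1.3) Lemma. }{\it Let $\Lambda$ be one of $A_1$, $B_j$, $H_j$ ($j=0,1$), and let $\Lambda'$ be $A_{n+1}$, $B_{j+n}$, $H_{j+n}$ respectively. Write $\Lambda'=\varphi^n(\Lambda)\oplus Z$, where $Z$ is defined by $f_0=0$. For every moderate character $\eta$, the operator $\eta(\gamma)\gamma-1$ is bijective on $Z$, and its inverse has norm at most $p^2$.}

\medskip

{\it Proof. } For $1\le m\le n$ let $Z_m$ be the sum of the summands in (1) with $v(u)=n-m$. It is $\Gamma$-stable. Put $g=\gamma_1^{p^{m-1}}$. If $v(u)=n-m$, then $b=u(g-1)/p^n$ is a unit of $\Z_p$, and $\eta(g)g-1$ acts on the $u$-th summand by
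$$
f_u\mapsto((1+X)^b-1)f_u+(1+X)^b(\eta(g)g-1)f_u.
$$
The first term is multiplication by $X$ times a unit of $\Z_p[[X]]$. By (2), and since $\eta(g)\in1+p\O$, the second term has strictly smaller operator norm for each norm $|\ |_{\rho_j}$ involved. So this map is bijective, with an inverse of norm at most $p$. Now $\eta(g)g-1$ is the product of $\eta(\gamma)\gamma-1$ and a sum of powers of $\eta(\gamma)\gamma$. Hence $\eta(\gamma)\gamma-1$ is bijective on $Z_m$, with an inverse of norm at most $p$ for the norm $\max_u|f_u|$. The claim follows from (1).

\bigskip

{\bf (1.4) Pairs. } A {\it pair of level $m\ge1$} consists of $P\in\GL_d(B_m)$ and $G\in\GL_d(A_m)$ such that
$$
P\varphi(G)=G\gamma(P)\quad\mbox{over }B_m.\leqno(3)
$$
Here $\varphi$ is applied after restricting from $A_m$ to $B_{m-1}$. For $U\in\GL_d(A_m)$ we say that $(U^{-1}P\varphi(U),U^{-1}G\gamma(U))$ is equivalent to $(P,G)$ by $U$. A pair is {\it triangular with parameter $\delta$} if $P$ and $G$ are upper triangular with diagonal entries $\delta_i(p)$ and $\delta_i(\gamma)$. It is {\it continuous} if the action $x\mapsto G\gamma(x)$ of $\gamma$ on $A_m^d$ extends to a continuous action of $\Gamma$. Applying $\varphi^n$ to a pair of level $1$ gives a pair of level $n+1$. This operation and equivalence both preserve continuity.

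A triangular pair of level $1$ with moderate parameter is continuous. Indeed, $\gamma_1-1$ acts on $A_1^d$ as a triangular operator whose diagonal entries have norm at most $\theta_1$. After weighting the coordinates, the whole operator has norm at most $\theta_1<1$, so $\gamma_1^{p^m}\to1$.

\bigskip

{\bf (1.5) The \'etale basis. } By [F] and [C-C], there is an equivalence $T\mapsto D^\dagger(T)$ between lattices and free \'etale $(\varphi,\Gamma)$-modules over $\O^\dagger$, and $D^\dagger(T)/p^r$ determines $T/p^r$. The $(\varphi,\Gamma)$-module of $T[1/p]$ over $\R$ is $\R\otimes D^\dagger(T)$.

We fix a basis of $D^\dagger(T)$ and call it the \'etale basis. Let $P_T$ and $G_g$ be the matrices of $\varphi$ and $g\in\Gamma$, and put $G_T=G_\gamma$. For some $\sigma_0\le1$, these matrices and their inverses have entries in $A((0,\sigma_0])$, and $G_g$ is continuous in $g$. They have norm at most $1$ at $\sigma=0$. By convexity and the compactness of $\Gamma$ there is a number $b_T$ such that
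$$
|P_T^{\pm1}|_\sigma,\ |G_g^{\pm1}|_\sigma\le p^{b_T\sigma}\qquad(0\le\sigma\le\sigma_0,\ g\in\Gamma).\leqno(4)
$$
We have no control over $\sigma_0$ and $b_T$, and we will need none.

\section{Descent to level one}

{\bf (2.1) } From now on $T$ and $\delta$ are as in the Theorem. We choose a basis $e_1,\ldots,e_d$ of $\R\otimes D^\dagger(T)$ in which $\varphi$ and $g\in\Gamma$ are upper triangular with diagonal entries $\delta_i(p)$ and $\delta_i(g)$. After shrinking $\sigma_0$, it is a basis over $A((0,\sigma_0])$. We fix $n\ge1$ such that
$$
\rho_{n-1}\le\sigma_0,\qquad b_T\rho_{n-1}\le\frac1{4d}.\leqno(1)
$$
Let $D$ be the free $A_{n+1}$-module on the \'etale basis. On $D$, on its exterior powers, on their duals, and on the extensions of these to $H_n$ and $H_{n+1}$, we let $|\ |$ be the maximum norm for the \'etale basis. In sections 2 and 3 we view $A_1$, $B_j$, $H_j$ as subrings of $A_{n+1}$, $B_{j+n}$, $H_{j+n}$ by means of $\varphi^n$. These embeddings are isometric and commute with $\varphi$ and $\Gamma$.

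\bigskip

{\bf (2.2) Lemma. }{\it After adding to each $e_i$ an $A_{n+1}$-linear combination of $e_1,\ldots,e_{i-1}$, the matrix of $\gamma$ has entries in $A_1$ and the matrix of $\varphi$ has entries in $B_1$.}

\medskip

{\it Proof. } Suppose that this holds for $e_1,\ldots,e_{i-1}$. Put $y=(\gamma-\delta_i(\gamma))e_i$. It lies in
$$
\bigoplus_{a<i}A_{n+1}e_a=\bigoplus_{a<i}A_1e_a\oplus\bigoplus_{a<i}Ze_a.
$$
Both summands are $\gamma$-stable. On the second one $\gamma-\delta_i(\gamma)$ is triangular, with diagonal entries $\delta_a(\gamma)\gamma-\delta_i(\gamma)$, so it is bijective by (1.3). We can therefore change $e_i$ so that $y\in\bigoplus_{a<i}A_1e_a$. Now $x=(\varphi-\delta_i(p))e_i$ satisfies
$$
(\gamma-\delta_i(\gamma))x=(\varphi-\delta_i(p))y\in\bigoplus_{a<i}B_1e_a.
$$
By (1.3) for $B_1$, the $Z$-part of $x$ vanishes. This completes the induction.

\medskip

We make this change and put $M=\bigoplus_iA_1e_i$. It is closed in $D$, hence $\Gamma$-stable. The vectors $s_i=e_1\wedge\cdots\wedge e_i$ have not changed. Multiplying the $e_i$ by powers of $p$, we arrange that
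$$
p^{-1}<|s_i|\le1\qquad(1\le i\le d).\leqno(2)
$$

\bigskip

{\bf (2.3) Lemma. }{\it Let $j=0$ or $1$. There is a basis $f_i\in p^\Z e_i+\sum_{a<i}H_je_a$ of $M\otimes H_j$ such that the transition matrix between $(f_i)$ and the \'etale basis of $D\otimes H_{j+n}$, and its inverse, have norm at most $c$.}

\medskip

{\it Proof. } The norm $\|x\|=\sup_{g\in\Gamma}|gx|$ on $D\otimes H_{j+n}$ is $\Gamma$-invariant, and $|x|\le\|x\|\le p|x|$ by (1.5) and (1). It suffices to construct $f_i$ inductively, with $p^{-1}<\|f_i\|\le1$ and
$$
\Big\|\sum_{a\le i}x_af_a\Big\|\ge c^{-1}\max_a|x_a|\qquad(x_a\in H_{j+n}).\leqno(3)
$$
Suppose that $f_1,\ldots,f_{i-1}$ have been found. Their span $F$ over $H_{j+n}$ is the direct sum of the $\gamma$-stable subspaces $F'=\bigoplus H_jf_a$ and $F''=\bigoplus Zf_a$. By (3) and (1.2), the projections have norm at most $c$. Since $\gamma$ is an isometry, its matrix in the basis $(f_a)$ has norm at most $c$. Back substitution and (1.3) show that $\gamma-\delta_i(\gamma)$ has an inverse of norm at most $c$ on $F''$.

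Let $\Delta>0$ be the distance from $e_i$ to $F$. Choose $b=b'+b''\in F'\oplus F''$ with $\|e_i-b\|\le2\Delta$. The vector $(\gamma-\delta_i(\gamma))(e_i-b)$ lies in $F$ and has norm at most $2\Delta$. By (2.2), its component in $F''$ is $-(\gamma-\delta_i(\gamma))b''$. Hence $\|b''\|\le c\Delta$, and so $\|e_i-b'\|\le c\Delta$. Thus the norm of $e_i-b'\in M\otimes H_j$ is at most $c$ times its distance from $F$. Multiplying it by a power of $p$, we obtain $f_i$ satisfying (3).

\bigskip

{\bf (2.4) The connection. } By (1.4), the logarithm of the operator $\gamma_1$ converges on $M$. Dividing it by the $p$-adic number $\log\gamma_1$ we obtain the operator
$$
\nabla=\lim_{m\to\infty}\frac{\gamma_1^{p^m}-1}{p^m\log\gamma_1}.
$$
It satisfies $\nabla(fx)=\nabla(f)x+f\nabla x$ for $f\in A_1$, and $\nabla e_i\in-\kappa_ie_i+\sum_{a<i}A_1e_a$.

\medskip

{\bf Corollary. }{\it For $j=0,1$, the operator $\nabla$ has norm at most $c$ on $H_j$ and on $M\otimes H_j$.}

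\medskip

{\it Proof. } In the basis of (2.3), the matrix of $\gamma_1$ is triangular of norm at most $c$. Weighting the coordinates as in (1.4) therefore changes the norm by a factor at most $c$. For the weighted norm, $\gamma_1-1$ has norm at most $\theta_1$, as it has on $H_j$. The logarithmic series gives the bound.

\section{A bounded triangular basis}

{\bf (3.1) The splitting norm. } We fix $i$ with $1\le i\le d$ and write $s=s_i$. Let $\F$ be the $A_1$-dual of $\bigwedge^iM$, with the norm induced from the dual of $\bigwedge^iD$. For $f\in A_1$ we put
$$
\omega(f)=\inf\{|\lambda|:\ \lambda\in\F,\ \lambda(s)=f\}.
$$
This is a norm on $A_1$ with $|f|\le\omega(f)$ and $\omega(f'f)\le|f'|\,\omega(f)$. Our aim is to prove that $\omega(1)\ll1$. When we speak of elements of $A_1$, the letters $X$ and $t$ refer to the variable of $A_1$.

Put $Q(Y)=\prod_{\#I=i}(Y-w_I)\in\O[Y]$. Since $Q(0)=0$, the operator $S=t^{-1}Q(\nabla)$ acts on $A_1$, with norm at most $c$.

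\medskip

{\bf Lemma. }{\it 1.) For $f\in A_1$ and $g\in\Gamma$, the numbers $\omega(gf)$, $\omega(\nabla f)$ and $\omega(Sf)$ are at most $c\,\omega(f)$.

2.) If $f\in A_1$ is a component of a coordinate of $s$ in the \'etale basis, then $\omega(f)\le c$.}

\medskip

{\it Proof. } 1.) The group $\Gamma$ acts on $\F$ by operators of norm at most $c$, and it multiplies $s$ by units of $\O$. This gives the first bound. Next we define $\nabla$ on $\F$ by
$$
(\nabla\lambda)(x)=\nabla(\lambda(x))-\lambda\big((\nabla+\kappa_1+\cdots+\kappa_i)x\big).
$$
Then $(\nabla\lambda)(s)=\nabla(\lambda(s))$. Computing in the bases of (2.3) and using (2.4), we see that $\nabla$ has norm at most $c$ on $\F$. This gives the second bound. On $\F/t\F$ the operator $\nabla$ is linear over $A_1/tA_1$ and triangular, with diagonal entries $w_I$. Hence $Q(\nabla)\F\subseteq t\F$. The operator $t^{-1}Q(\nabla)$ on $\F$ has norm at most $c$, and this gives the third bound.

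2.) A coordinate function for the \'etale basis can be written as $\sum_u(1+X)^u\lambda_u$ with $\lambda_u\in\F$, where $X$ is the variable of $A_{n+1}$. Applying (1.2) in the bases of (2.3) we obtain $|\lambda_u|\le c$. The components of the corresponding coordinate of $s$ are the $\lambda_u(s)$.

\bigskip

{\bf (3.2) Growth of $s$. } Let $y$ be the column of coordinates of $s$ in the \'etale basis. Its entries lie in $A((0,\sigma_0])$. Put $\alpha=\delta_1(p)\cdots\delta_i(p)$ and $\Phi(x)=\alpha^{-1}(\bigwedge^iP_T)\varphi(x)$. Then $\Phi(y)=y$. By (1.5), every non-zero column $x$ satisfies
$$
\big|\log_p|\Phi(x)|_{\sigma/p}-\log_p|x|_\sigma-v(\alpha)\big|\le d\,b_T\,\sigma/p\qquad(\sigma\le\sigma_0).\leqno(1)
$$
Since $|s|\le1$, we obtain $\log_p|y|_\sigma\le h+1$ at $\sigma=\rho_{n+2}$ and $\sigma=\rho_{n-1}$, hence on the interval between them.

We use the following elementary fact. Let a convex function on $[\rho_2,1]$ be at most $2L$ everywhere, and at least $-1$ at some point of $[\rho_1,\rho_0]$. Then on $[\rho_1,\rho_0]$ its values and its one-sided derivatives are at most $cL$ in absolute value. Applied to $\sigma\mapsto\log_p|y|_{\sigma/p^n}$, this gives
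$$
|y|_\sigma\gg1\qquad(\rho_{n+1}\le\sigma\le\rho_n).\leqno(2)
$$

\medskip

{\bf Lemma. }{\it There is an integer $\nu$ with $0\le\nu\le cL$ and $\omega(t^\nu)\ll1$.}

\medskip

{\it Proof. } By (1.2), some component $f$ of an entry of $y$ has $|f|>p^{-1}$. It lies in $A([\rho_2,1])$, and $\log_p|f|_\sigma\le h+2$ on this interval. By the fact just stated, $|f|_{\rho_0},|f|_{\rho_1}\gg1$, and the number $\nu$ of zeros of $f$ with valuation in $[\rho_1,\rho_0]$ is at most $cL$. Let $F\in\O[X]$ be the monic polynomial with these zeros. Then $F/f\in A_1$ and $|F/f|\ll1$. Hence $\omega(F)\ll1$ by (3.1).

Put $\tau=t(1+X)$. The derivatives of $F$ with respect to $X$ satisfy
$$
\tau^{q+1}F^{(q+1)}=\big(\nabla-q(1+t)\big)\big(\tau^qF^{(q)}\big).
$$
By (3.1) we obtain $\omega(\nu!\,\tau^\nu)\le c^\nu\omega(F)$. Since $v(\nu!)\le\nu$, the Lemma follows.

\bigskip

{\bf (3.3) Approximate divisibility by $t$. } For $q\ge1$ let $\epsilon_q\le1$ be the least number such that
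$$
\dist(f,t^qA_1)\le\epsilon_q\,\omega(f)\qquad\mbox{for all }f\in A_1,
$$
the distance being taken for the norm $|\ |$.

\medskip

{\bf Lemma. }{\it $\epsilon_1\gg1$.}

\medskip

{\it Proof. } Put $q_0=\lfloor h\rfloor+1$. We first show that $\epsilon_{q_0}\gg1$. By (3.1), every component of an entry of $y$ is within $c\,\epsilon_{q_0}$ of $t^{q_0}A_1$. Since $\varphi^n(t)=p^nt$, it follows from (2) that either $\epsilon_{q_0}\gg1$, or there is a decomposition over $A_{n+1}$
$$
y=t^{q_0}y'+y'',\qquad|y''|_\sigma\le p^{-1}|y|_\sigma\quad(\rho_{n+1}\le\sigma\le\rho_n).
$$
Suppose the latter. Applying $\Phi$ repeatedly, we obtain a decomposition $y=t^{q_0}y'+y''$ over every $A_m$ with $m>n$. By (1) and (2.1), the ratio $|y''|_\sigma/|y|_\sigma$ grows in total by a factor at most $p^{2db_T(\rho_{n+1}+\rho_{n+2}+\cdots)}<p$, so it stays below $1$. Therefore the function
$$
\mu(\sigma)=\log_p|y|_\sigma-q_0\log_p|t|_\sigma
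$$
equals $\log_p|y'|_\sigma$ on each interval $[\rho_m,\rho_{m-1}]$ with $m>n$, and is convex there. It is also convex near each $\rho_m$, where $\log_p|t|_\sigma$ is affine. So $\mu$ is convex on $(0,\rho_n]$, and hence bounded below. But (1) gives
$$
\mu(\sigma/p)\le\mu(\sigma)+h-q_0+d\,b_T\,\sigma/p,
$$
so $\mu(\rho_m)\to-\infty$. This contradiction proves that $\epsilon_{q_0}\gg1$.

Next we show that
$$
\epsilon_{q+1}\le c\,p^{v(Q(q))}\,\epsilon_q\qquad(1\le q<q_0).\leqno(3)
$$
Let $f\ne0$ and $\epsilon>\epsilon_q$. Write $f=t^qf'+f''$ with $|f''|\le\epsilon\,\omega(f)$. We have
$$
S(t^qf')=t^{q-1}Q(\nabla+q)f'\equiv Q(q)\,t^{q-1}f'\pmod{t^q}.
$$
Both $\dist(Sf,t^qA_1)$ and $|Sf''|$ are at most $c\,\epsilon\,\omega(f)$, by (3.1). So the same bound holds for $\dist(Q(q)t^{q-1}f',t^qA_1)$. Multiplying by $t/Q(q)$ and adding $f''$ gives (3).

Finally let $w\in\W$, and let $q^*$ maximize $v(q-w)$ for $1\le q<q_0$. For $q\ne q^*$ we have $v(q-w)\le v(q-q^*)$. Hence
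$$
\sum_{1\le q<q_0}v(q-w)\le\ell+v\big((q^*-1)!\,(q_0-1-q^*)!\big)\le\ell+h.
$$
The remaining root $0$ of $Q$ contributes $v((q_0-1)!)\le h$. Thus $\sum_qv(Q(q))\le cL$, and (3) gives $\epsilon_{q_0}\ll\epsilon_1$. (If $q_0=1$, this last step is empty.)

\bigskip

{\bf (3.4) Lemma. }{\it $\omega(1)\ll1$.}

\medskip

{\it Proof. } By (3.3) there is $f\ne0$ with $\dist(f,tA_1)\gg\omega(f)$. Let $\bar f=\sum_{u=1}^{p-1}b_u\zeta_p^u$, $b_u\in E$, be its image in $E\otimes\Q_p(\zeta_p)$. Then $\max|b_u|\ge\dist(f,tA_1)$ and $pb_u={\rm Tr}((\zeta_p^{-u}-1)\bar f)$. We choose $u$ with $|b_u|$ maximal and put
$$
f_1=\frac1{pb_u}\sum_{g\in\Gamma,\ g^{p-1}=1}g\big(((1+X)^{-u}-1)f\big).
$$
Then $f_1\equiv1$ modulo $t$, and $\omega(f_1)\ll1$ by (3.1).

Let $\nu$ be as in (3.2). The operator $1-\nabla/q$ fixes $1$ and maps $t^qA_1$ into $t^{q+1}A_1$. Hence
$$
f_2=\prod_{1\le q<\nu}(1-\nabla/q)\,f_1
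$$
has the form $1+t^\nu f_3$ with $f_3\in A_1$. By (3.1) we have $\omega(f_2)\le c^\nu\omega(f_1)\ll1$. In particular $|f_2|\ll1$, and so $|f_3|\ll1$. We conclude that $\omega(1)\le\max(\omega(f_2),|f_3|\,\omega(t^\nu))\ll1$.

\bigskip

{\bf (3.5) Proposition. }{\it There are a triangular pair $(P,G)$ of level $1$ with parameter $\delta$ and a matrix $U\in\GL_d(A_{n+1})$ such that
$$
\varphi^n(P)=U^{-1}P_T\varphi(U),\qquad\varphi^n(G)=U^{-1}G_T\gamma(U),
$$
and $|U|,|U^{-1}|,|P|,|G|\ll1$.}

\medskip

{\it Proof. } By (3.4), for each $i$ there is a linear form $\lambda_i$ on $\bigwedge^iM$ with $\lambda_i(s_i)=1$ and $|\lambda_i|\ll1$. Put $\lambda_0=1$. Contracting $s_i$ with $\lambda_{i-1}$ gives
$$
e_i'=\sum_{a\le i}(-1)^{i-a}\lambda_{i-1}(e_1\wedge\cdots\wedge\widehat{e_a}\wedge\cdots\wedge e_i)\,e_a\ \in\ e_i+\sum_{a<i}A_1e_a.
$$
In the basis $(e_i')$ of $M$, the matrices of $\varphi$ and $\gamma$ form a triangular pair $(P,G)$ of level $1$. Let $U$ express $(e'_i)$ in the \'etale basis. Contraction does not depend on a basis, so $|e_i'|\le|\lambda_{i-1}||s_i|\ll1$, i.e. $|U|\ll1$. Moreover $\det U$ is the coordinate of $s_d$, so $|\det U^{-1}|=|\lambda_d|\ll1$. Cramer's rule gives $|U^{-1}|\ll1$. The bounds for $P$ and $G$ follow from (1.5) and (2.1).

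\section{Deformation of triangular pairs}

{\bf (4.1) Lemma. }{\it Let $\eta$ be a moderate character with $\eta(g)=g^w$ on $1+p\Z_p$. Assume that $|v(\eta(p))|\le2h$ and that $v(w-j)\le\ell$ for all integers $j$ with $|j|\le2h+1$. Then every $z\in B_1$ can be written as
$$
z=(\eta(\gamma)\gamma-1)x+(\eta(p)\varphi-1)y,\qquad x\in B_1,\ y\in A_1,\quad|x|,|y|\ll|z|.
$$}

{\it Proof. } Write $B_1=\varphi(B_0)\oplus Z$, and let $\psi:B_1\to B_0$ be the map $f\mapsto f_0$ of (1.2). By (1.3) it suffices to solve the equation modulo $Z$. Put $\beta=\eta(p)$ and take $x=\varphi(x_0)$. We then have to solve
$$
\psi(z)=(\eta(\gamma)\gamma-1)x_0+\beta y-\psi(y)\quad\mbox{in }B_0,\leqno(1)
$$
with $|x_0|,|y|\ll|\psi(z)|$. Since $\rho_0>1/(p-1)$, the function $t$ is a coordinate on the disc $v(X)\ge\rho_0$, and the $t^q$, $q\in\Z$, form an orthogonal basis of $B_0$. It therefore suffices to solve (1) with left hand side $t^q$, with a bound uniform in $q$.

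If $|q|\le2h+1$, we take $y=0$ and $x_0=t^q/(\eta(\gamma)\gamma^q-1)$. The denominator divides $\gamma_1^{w+q}-1$, so its valuation is at most $1+\ell$.

If $q>2h+1$, the element $y=\varphi(t^q)=p^qt^q\in A_1$ has norm $|t^q|_{\rho_0}$, and $\beta y-\psi(y)=(\beta p^q-1)t^q$. The factor $\beta p^q-1$ is a unit. So (1) is now solved for every power series in $t$.

If $q<-2h-1$, put $m=-q-1$ and $\partial=(1+X)\,d/dX=d/dt$, and let $y=(-\partial)^m(1/X)/m!$. This element lies in $X^{-1}E[X^{-1}]$ and differs from $t^q$ by a power series. So it is the principal part of $t^q$ at $X=0$, and $|y|_{\rho_1}\le|y|_{\rho_0}\le|t^q|_{\rho_0}$. From $\psi(1/X)=1/X$ and $\psi\partial=p\partial\psi$ we obtain $\beta y-\psi(y)=(\beta-p^m)y$. Since $m>2h$, the factor $\beta-p^m$ has valuation $v(\beta)\le2h$. This solves (1) for $y$, and the power series $t^q-y$ has been treated already.

\bigskip

{\bf (4.2) Proposition. }{\it Let $(P,G)$ be as in (3.5) and let $\delta'$ be as in the Theorem. If $N\ge cL$ for a suitable $c$, there is a triangular pair $(P',G')$ of level $1$ with parameter $\delta'$ such that $|P'-P|,|G'-G|\ll p^{-N}$.}

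\medskip

{\it Proof. } The parameter $\delta'$ is moderate, and its weights satisfy $\kappa_i'\equiv\kappa_i$ modulo $p^{N-1}$. As we may assume that $N-1>\ell$, it has the same $h$ and $\ell$ as $\delta$.

First let $P',G'$ be obtained from $P,G$ by replacing the diagonal entries by $\delta_i'(p),\delta_i'(\gamma)$. The defect $\Omega=P'\varphi(G')-G'\gamma(P')$ is strictly upper triangular, and
$$
|P'-P|,\ |G'-G|,\ |\Omega|\ll p^{-N}.\leqno(2)
$$
Suppose that (2) holds and that $\Omega_{ab}=0$ for $b-a<q$. Let $b-a=q$ and $\eta=\delta_a'/\delta_b'$. Adding $x$ to $P'_{ab}$ and $y$ to $G'_{ab}$ changes $\Omega_{ab}$ by
$$
\delta_b'(p)(\eta(p)\varphi-1)y-\delta_b'(\gamma)(\eta(\gamma)\gamma-1)x.
$$
It changes no other entry on or below the $q$-th superdiagonal. The exponent $\kappa_b'-\kappa_a'$ of $\eta$ is the number $w_I$ of $\delta'$ for $I=\{1,\ldots,a-1,b\}$, and $|v(\eta(p))|\le2h$. So by (4.1) we can make the $q$-th superdiagonal of $\Omega$ vanish while keeping (2), with a larger constant. After $d-1$ steps we have $\Omega=0$.

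\section{Perturbation of \'etale pairs}

{\bf (5.1) Proposition. }{\it Put $m=n+1$. Let $(P_1,G_1)$ be a continuous pair of level $m$ with $|P_1-P_T|,|G_1-G_T|\le p^{-r-2}$. Then there are a lattice $T'$ with $T'/p^r\cong T/p^r$ and a basis of $D^\dagger(T')$ in which the matrices of $\varphi$ and $\gamma$ restrict to a pair of level $m$ equivalent to $(P_1,G_1)$.}

\medskip

{\it Proof. } Recall that $P_T^{\pm1}$ and $G_T^{\pm1}$ have norm at most $p^{1/4}$ for $\sigma\le\rho_{m-1}$.

{\it The matrix of $\varphi$.} For a matrix $z=\sum z_iX^i$ over $B_m$, let $z^-$ be the sum of the terms with $i\rho_m\le1$, and put $z^+=z-z^-$. Then $z^-$ converges on $(0,\rho_m]$, the entries of $z^+$ lie in $A_m$, and
$$
|z^-|_\sigma\le p|z|\quad(0\le\sigma\le\rho_m),\qquad|z^+|_{\rho_{m-1}}\le p^{-2}|z|.\leqno(1)
$$
Suppose that the current matrix of $\varphi$ is $P=\Pi+z$, where $|z|\le p^{-r-2}$, and $\Pi$ converges on $(0,\rho_m]$ and satisfies
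$$
|\Pi-P_T|_\sigma\le p^{-r-1}\qquad(0\le\sigma\le\rho_m).\leqno(2)
$$
At the start $P=P_1$ and $\Pi=P_T$. Put $x=z^+P_T^{-1}$, a matrix over $A_m$. Then
$$
(1+x)^{-1}P\varphi(1+x)=(\Pi+z^-)+z',
$$
where
$$
z'=-x(P-P_T)+(1+x)^{-1}\big(x^2P+P\varphi(x)\big).
$$
By (1), the matrix $\Pi+z^-$ satisfies (2), and $|P\varphi(x)|\le p^{-3/2}|z|$. The other two terms of $z'$ have norm at most $p^{-r-3/4}|z|$. Hence $|z'|\le p^{-1}|z|$. We iterate this step. The product of the matrices $1+x$ converges to some $W\in\GL_d(A_m)$ with $|W-1|\le p^{-r-7/4}$. By $W$, the pair $(P_1,G_1)$ is equivalent to a pair $(\Pi,G)$ with $\Pi$ as in (2) and $|G-G_T|\le p^{-r-1}$ on $A_m$. We have $\Pi=(1+\xi)P_T$ with $|\xi|_\sigma\le p^{-r-3/4}$ on $[0,\rho_m]$. In particular $\Pi\in\GL_d(\O^\dagger)$ and $|\Pi^{\pm1}|_\sigma\le p^{b_T\sigma}$.

{\it The matrix of $\gamma$.} The formula $G=\Pi\varphi(G)\gamma(\Pi)^{-1}$ extends $G$ successively from $A_q$ to $A_{q+1}$ for all $q\ge m$. The extensions agree over the rings $B_q$, because $(\Pi,G)$ is a pair. We have
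$$
G-G_T=\Pi\,\varphi(G-G_T)\,\gamma(\Pi)^{-1}+\big((1+\xi)G_T(1+\gamma(\xi))^{-1}-G_T\big).
$$
So the norms $\Delta_q$ of $G-G_T$ over $A_q$ satisfy
$$
\Delta_{q+1}\le\max\big(p^{2b_T\rho_q}\Delta_q,\ p^{-r-1/2}\big).
$$
Since $\sum_{q\ge m}2b_T\rho_q\le1/2$, we obtain $\Delta_q\le p^{-r}$ for all $q$. Letting $q\to\infty$ shows that $G\in\GL_d(\O^\dagger)$ and $G\equiv G_T$ modulo $p^r$.

{\it Conclusion.} The matrices of the powers of $\gamma$ have coefficients in $\O$. Since the pair is continuous, they extend to a cocycle on $\Gamma$ which is continuous for $|\ |_{\rho_m}$. Its values still have coefficients in $\O$, so they lie in $\GL_d(\O^\dagger)$. By convexity the cocycle is continuous for every $|\ |_\sigma$ with $0<\sigma\le\rho_m$. Thus $\Pi$ and $G$ define an \'etale $(\varphi,\Gamma)$-module over $\O^\dagger$ which agrees with $D^\dagger(T)$ modulo $p^r$. The lattice $T'$ attached to it by (1.5) has the required properties.

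\section{Local constancy}

{\bf (6.1) Proof of the Theorem. } Let $(P,G)$ and $U$ be as in (3.5), and let $(P',G')$ be as in (4.2). We put
$$
P_1=U\varphi^n(P')\varphi(U)^{-1},\qquad G_1=U\varphi^n(G')\gamma(U)^{-1}.
$$
This is a continuous pair of level $n+1$ by (1.4), and it differs from $(P_T,G_T)$ by at most $p^{-N+cL}$. If $C$ is large enough, (5.1) applies and yields a lattice $T'$ with $T'/p^r\cong T/p^r$.

It remains to see that $D'=\R\otimes D^\dagger(T')$ is trianguline with parameter $\delta'$. Over $A_{n+1}$ it has a $\gamma$-stable flag of direct summands. The graded pieces have generators $\bar e_i$ with $\gamma\bar e_i=\delta_i'(\gamma)\bar e_i$. Over $B_{n+1}$ the flag agrees with its image under $\varphi$, and $\varphi\bar e_i=\delta_i'(p)\bar e_i$. Hence the images of the flag under the powers $\varphi^q$ glue to a flag of subbundles on $0<v(X)\le\rho_n$. The sections $\delta_i'(p)^{-q}\varphi^q(\bar e_i)$ glue to generators of its graded pieces. The annulus is quasi-Stein, so taking global sections is exact, and we obtain a filtration of $D'$ with graded pieces $\R(\delta_i')$. This proves the Theorem.

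\bigskip

{\bf (6.2) Proof of Corollary 1. } We use the following known results.

\begin{itemize}

\item Let $V$ be crystalline. Let $(F_i)$ be a $\varphi$-stable full flag in $D_{\rm cris}(V)$ with successive eigenvalues $\phi_i$, such that the Hodge filtration on $F_i$ has the jumps $k_1,\ldots,k_i$. Then $V$ is trianguline with $\delta_i(p)=\phi_ip^{-k_i}$ and $\delta_i(g)=g^{-k_i}$ on $\Gamma$ (cf. [B-C], Proposition 2.4.1).

\item A triangular $(\varphi,\Gamma)$-module whose weights $\kappa_1<\cdots<\kappa_d$ are integers is de Rham (cf. [B-C], Proposition 2.3.4).

\item De Rham $(\varphi,\Gamma)$-modules are potentially semistable, and $D_{\rm pst}$ is exact on them (cf. [Be 1], [Be 2]).

\end{itemize}

Choose a $\varphi$-stable flag $(F_i)$ with eigenvalues $\phi_1,\ldots,\phi_d$. By weak admissibility, the sum of the jumps on $F_i$ is at most $k_1+\cdots+k_i+h$. Since consecutive weights differ by more than $h$, these jumps are $k_1,\ldots,k_i$. So the first result applies, and the parameter $\delta$ has the invariants $h$ and $\ell$ of the Corollary. Every $w\in\W$ is an integer with $2h+1<w\le d(k_d-k_1)$, which gives the stated bound for $\ell$.

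We apply the Theorem with $\delta_i'(p)=u_i\delta_i(p)$ and $\delta_i'(g)=g^{-k_i'}$ on $\Gamma$. The representation $V'=T'[1/p]$ is de Rham with weights $k_i'$. Its module $D_{\rm pst}$ is a successive extension of those of the crystalline modules $\R(\delta_i')$. So inertia acts unipotently and through a finite group, hence trivially. The Frobenius eigenvalues are $u_ip^{k_i'-k_i}\phi_i$. Their valuations are within $h$ of the $k_i'$, so any two of them differ by more than $1$. Hence the monodromy operator vanishes, and $V'$ is crystalline.

\bigskip

{\bf (6.3) Proof of Corollary 2. } A crystalline representation with weights $0,k'-1$ and Frobenius polynomial $Y^2-aY+p^{k'-1}$ is the dual of $V_{k',a}$, because weak admissibility prevents its Hodge line from being $\varphi$-stable. Let $\alpha'$ be the root of this polynomial of valuation $h$. It lies in $\Q_p(a)$, and $v(a/\alpha'-1)=k'-1-2h$.

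1.) Let $\alpha$ be the corresponding root for $k$. Then $\alpha'/\alpha\equiv1$ modulo $p^N$. We apply Corollary 1 to the dual of $V_{k,a}$ with $u_1=u_2^{-1}=\alpha'/\alpha$, and dualize.

2.) We may assume that $k'>k$. Then $k'-1-2h\ge N$, so $\alpha'/a\equiv1$ modulo $p^N$. Put $a^*=a+p^{k-1}/a$. The Frobenius eigenvalues of the dual of $V_{k,a^*}$ are $a$ and $p^{k-1}/a$, so Corollary 1 gives $\bar V_{k',a}\cong\bar V_{k,a^*}$. Theorem A of [Be 3] states that $\bar V_{k,a^*}\cong\bar V_{k,a}$ if $v(a^*-a)>2v(a)+e(k)$. Since $v(a^*-a)=k-1-h$, this inequality is our assumption.

\bigskip

{\bf (6.4) Remark. } Comparing determinants in Corollary 2.1) shows that $N\ge r$ is necessary. The term $\ell$ is needed as well. Let $v(a)=1/2$, $k>3$ and $k\equiv3$ modulo $p-1$. By [B-G], Theorem A, the representation $\bar V_{k,a}$ is reducible precisely if
$$
v(a^2-(k-2)p)\ge v(k-3)+\tfrac32.
$$
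Take $k=3+(p-1)p^\lambda$ with $\lambda\ge1$ and $a^2=(k-2)p$, so that $\ell=\lambda$. Then $\bar V_{k,a}$ is reducible, whereas $\bar V_{k',a}$ is irreducible for $k'=k+(p-1)p^\lambda$. Hence $m(k,a)>\lambda$. So there is no bound for $m(k,a)$ in terms of the slope alone, and the order $\log k$ in (0.2) is attained.

\bigskip

\bigskip

{\Large\bf References}

\medskip

[B-C] Bella\"iche, J., Chenevier, G., Families of Galois representations and Selmer groups, Ast\'erisque {\bf 324} (2009)

[Be 1] Berger, L., Repr\'esentations $p$-adiques et \'equations diff\'erentielles, Invent. Math. {\bf 148} (2002) 219--284

[Be 2] Berger, L., \'Equations diff\'erentielles $p$-adiques et $(\varphi,N)$-modules filtr\'es, Ast\'erisque {\bf 319} (2008) 13--38

[Be 3] Berger, L., Local constancy for the reduction mod $p$ of $2$-dimensional crystalline representations, Bull. London Math. Soc. {\bf 44} (2012) 451--459

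[Bh] Bhattacharya, S., Reduction of certain crystalline representations and local constancy in the weight space, arXiv:1801.07754

[B-G] Buzzard, K., Gee, T., Explicit reduction modulo $p$ of certain $2$-dimensional crystalline representations, II, Bull. London Math. Soc. {\bf 45} (2013) 779--788

[Ch] Chenevier, G., Sur la densit\'e des repr\'esentations cristallines de ${\rm Gal}(\bar\Q_p/\Q_p)$, Math. Ann. {\bf 355} (2013) 1469--1525

[C-C] Cherbonnier, F., Colmez, P., Repr\'esentations $p$-adiques surconvergentes, Invent. Math. {\bf 133} (1998) 581--611

[Co] Colmez, P., Repr\'esentations triangulines de dimension $2$, Ast\'erisque {\bf 319} (2008) 213--258

[F] Fontaine, J.-M., Repr\'esentations $p$-adiques des corps locaux I, in: The Grothendieck Festschrift II, Birkh\"auser 1990, 249--309

[G-K] Ganguli, A., Kumar, S., On the local constancy of certain mod $p$ Galois representations, arXiv:2104.06974

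[K-L] Kedlaya, K., Liu, R., On families of $(\varphi,\Gamma)$-modules, Algebra Number Theory {\bf 4} (2010) 943--967

[L] Liu, R., Cohomology and duality for $(\varphi,\Gamma)$-modules over the Robba ring, Int. Math. Res. Not. (2008)

[S] Sen, S., Continuous cohomology and $p$-adic Galois representations, Invent. Math. {\bf 62} (1980) 89--116

[Ta] Tate, J., $p$-divisible groups, in: Proceedings of a Conference on Local Fields, Springer 1967, 158--183

[To] Torti, E., Local constancy for reductions of two-dimensional crystalline representations, arXiv:2005.01212

\end{document}
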